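# Sharp recurrence for non-resonant maps of tori of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potrie proved that a homeomorphism of $\mathbb T^2$ with a single, totally irrational, rotation vector is weakly transitive on its nonwandering set. We prove the optimal form of this theorem on $\mathbb T^d$ for every $d\ge2$. Any two open sets meeting the nonwandering set are joined by $\varepsilon$-pseudo-orbits with at most $d-2$ jumps. Any two points are joined by $\varepsilon$-pseudo-orbits with at most $d$ jumps, even if the map is not invertible. Both bounds are attained, in every dimension and for every totally irrational rotation vector, by $C^1$ diffeomorphisms and by volume-preserving homeomorphisms.

## 1. Introduction

Let $\pi:\mathbb R^d\to\mathbb T^d=\mathbb R^d/\mathbb Z^d$ be the projection. A vector $\rho\in\mathbb R^d$ is *totally irrational* if $1,\rho_1,\dots,\rho_d$ are linearly independent over $\mathbb Q$. A continuous map $f:\mathbb T^d\to\mathbb T^d$ homotopic to the identity is *non-resonant* if it has a lift $F$ such that, for some totally irrational $\rho$ and every $x\in\mathbb R^d$,

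$$\frac{F^n(x)-x}{n}\longrightarrow\rho\qquad(n\to+\infty).\tag{1}$$

Non-resonant homeomorphisms are also called totally irrational pseudo-rotations. They have no periodic points.

An *$\varepsilon$-pseudo-orbit of length* $n\geq1$ is a sequence $x_0,\dots,x_n$ with $\operatorname{dist}(f(x_i),x_{i+1})<\varepsilon$ for all $i<n$. A *jump* is an index $i$ with $x_{i+1}\ne f(x_i)$. We write $\Omega(f)$ for the nonwandering set.

### Previous results

Let $f$ be a non-resonant homeomorphism of $\mathbb T^2$. Jäger [J, Corollary E] proved that $f$ is transitive if $\Omega(f)=\mathbb T^2$. Potrie [P, Theorem A] proved that $\Omega(f)$ is always *weakly transitive*: if open sets $U,V$ meet $\Omega(f)$, then $f^n(U)\cap V\ne\emptyset$ for some $n>0$. He deduced that any two points are joined by $\varepsilon$-pseudo-orbits with at most two jumps.

Later work treated other classes of homeomorphisms of $\mathbb T^2$. Koropecki and Tal [KT] obtained transitivity results for strictly toral nonwandering homeomorphisms. Kocsard [K, Proposition 2.11] extended the key step of Potrie's proof to periodic point free homeomorphisms that are not eventually annular.

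In the opposite direction, Avila constructed non-resonant homeomorphisms of $\mathbb T^2$ with uncountably many minimal sets. His example is presented by Liu [L], who also constructed area-preserving ones. So two jumps can be necessary on $\mathbb T^2$.

The positive results above rely on surface topology. Potrie points out [P, Remark 3] that his argument breaks down for $d\ge3$, because two disjoint connected open sets can then both contain loops of every homotopy class. To my knowledge, even chain recurrence of non-resonant homeomorphisms was not known for $d\geq 3$.

### New results

**Theorem A.** *Let $d\ge2$, let $f$ be a non-resonant homeomorphism of $\mathbb T^d$, and let $\varepsilon>0$.*

1. *If open sets $U,V$ meet $\Omega(f)$, there is an $\varepsilon$-pseudo-orbit from $U$ to $V$ with at most $d-2$ jumps.*
2. *For all $x,y\in\mathbb T^d$, there is an $\varepsilon$-pseudo-orbit from $x$ to $y$ with at most $d$ jumps.*

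*In both cases there is $N$ such that the length can be chosen in any prescribed interval of $N$ consecutive positive integers. In part 2, $N$ is independent of $x$ and $y$. The existence statement in part 2 also holds for non-invertible non-resonant maps.*

For $d=2$, part 1 is Potrie's theorem. Total irrationality cannot be dropped. If $a\cdot\rho\in\mathbb Z$ for some $a\in\mathbb Z^d\setminus\{0\}$, the translation by $\rho$ preserves $a\cdot x \bmod 1$, so the number of jumps needed is unbounded as $\varepsilon\to0$.

**Corollary B.** *Let $d\geq2$, and let $f:\mathbb T^d\to\mathbb T^d$ be continuous and homotopic to the identity.*

1. *If $f$ is non-resonant, then $f$ is chain transitive, and every continuous $\lambda:\mathbb T^d\to\mathbb R$ with $\lambda\circ f\le\lambda$ is constant.*
2. *Let $W$ be a nonempty open set with $f(\overline W)\subset W$. If (1) holds on $\pi^{-1}(W)$ with a totally irrational $\rho$, then $W=\mathbb T^d$.*

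Both numbers in Theorem A are optimal.

**Theorem C.** *For every $d\ge2$ and every totally irrational $\rho\in\mathbb R^d$, there are a non-resonant homeomorphism $f$ with rotation vector $\rho$ and an $\varepsilon>0$ with the following properties.*

1. *There are open sets $U,V$ meeting $\Omega(f)$ such that every $\varepsilon$-pseudo-orbit from $U$ to $V$ has at least $d-2$ jumps.*
2. *There are points $x,y$ such that every $\varepsilon$-pseudo-orbit from $x$ to $y$ has at least $d$ jumps.*

*One can take $f$ to be a $C^1$ diffeomorphism. Alternatively, one can take $f$ to be a volume-preserving homeomorphism whose minimal sets have dense union.*

Thus for every $d\ge3$ there is a volume-preserving non-resonant homeomorphism of $\mathbb T^d$ that is not transitive. The theorems of Jäger and Potrie therefore fail verbatim in these dimensions, and Theorem A is their sharp replacement. Theorem C is new for $d\ge3$. Its construction builds on the two-dimensional examples of Avila and Liu.

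### Method

Suppose that one forward invariant set is compactly contained in another. We show that the homology of the lift of the first has finite image in the homology of the lift of the second, after iterating $F$ (Section 2). Finite obstructions vanish on a finite cover of the torus. Each additional jump therefore lets us map one more skeleton of $\mathbb R^d$, at the level of chains, into the lift of the reachable set (Section 3).

The use of valuations to study modules over Laurent polynomial rings goes back to Bergman [B] and Bieri–Strebel [BS]. Killing cohomology classes on finite-index subgroups is the standard fact that $\mathbb Z^d$ is a good group in the sense of Serre.

### Conventions

Chains and homology have coefficients in $\mathbb F=\mathbb Z/2$. Homology is singular unless stated otherwise. For $A,B\subset\mathbb T^d$ we write $\tilde A=\pi^{-1}(A)$, and $A\Subset B$ means $\overline A\subset\operatorname{int}B$.

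If $X\subset\mathbb T^d$ is compact, $f(X)\subset X$, and (1) holds on $\tilde X$, then (1) holds uniformly on $\tilde X$. Indeed, (1) is a Birkhoff average of the continuous function on $\mathbb T^d$ induced by $F-\mathrm{id}$. This function therefore has integral $\rho$ for every invariant probability measure on $X$. If uniformity failed, a limit of empirical measures would have a different integral.

## 2. A finiteness theorem

In Sections 2 and 3, $f$ is a continuous map homotopic to the identity, $F$ is a lift, and $\rho$ is totally irrational. Call a nonempty set $A\subset \mathbb T^d$ *admissible* if $f(A)\subset A$ and (1) holds uniformly on $\tilde A$. For a non-resonant map, every nonempty forward invariant set is admissible.

**Proposition 1.** *Let $A\Subset B$ be admissible and let $q\ge0$. For some $n\geq 0$, the map $F^n_*:H_q(\tilde A)\to H_q(\tilde B)$ has finite image.*

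*Proof.* Let $M$ be the image of the map $H_q(\tilde A)\to H_q(\tilde B)$ induced by inclusion. Put $\Lambda=\mathbb F[z_1^{\pm1},\dots,z_d^{\pm1}]$. Let the monomial $z^m$ act by the translation by $m\in\mathbb Z^d$, and let $t$ act by $F_*$. These actions commute, so $M$ is a $\Lambda[t]$-module. We must show that $t^nM$ is finite for some $n$.

**Step 1: half-spaces.** For $a\in\mathbb Z^d$, let $\Lambda_a\subset\Lambda$ be the span of the $z^m$ with $a\cdot m\ge0$. This ring is Noetherian. Indeed $\Lambda_0=\Lambda$, and for $a\ne0$ a change of basis of $\mathbb Z^d$ identifies $\Lambda_a$ with $\mathbb F[w_1,w_2^{\pm1},\dots,w_d^{\pm1}]$. Put

$$\tilde A_a=\{x\in\tilde A: a\cdot x\ge0\},\qquad M_a=\operatorname{im}\big(H_q(\tilde A_a)\to H_q(\tilde B)\big).$$

Then $M_a$ is a $\Lambda_a$-module. Also $\Lambda M_a=M$, since every cycle in $\tilde A$ has an integer translate in $\tilde A_a$.

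We claim that $M_a$ is finitely generated over $\Lambda_a$. Take a $\mathbb Z^d$-invariant cubical grid so fine that every closed cube meeting $\tilde A$ lies in $\tilde B$. Let $P$ be the union of the closed cubes meeting $\tilde A_a$. Then $P+m\subset P$ whenever $a\cdot m\ge0$.

Let $\sigma_1,\dots,\sigma_r$ represent the $\mathbb Z^d$-orbits of $q$-cells of the grid. Since $a\cdot x$ is bounded below on $P$, the cellular $q$-chains of $P$ lie in the $\Lambda_a$-module generated by the cells $\sigma_i-sa$, for a large integer $s$. As $\Lambda_a$ is Noetherian, $H_q(P)$ is finitely generated. Since $\tilde A_a\subset P\subset\tilde B$, the module $M_a$ is a submodule of a quotient of $H_q(P)$. This proves the claim.

In particular, $M=M_0$ is finitely generated over $\Lambda$.

**Step 2: integrality.** Let $R=\Lambda[t]/\operatorname{Ann}(M)$. Suppose that $a,m\in\mathbb Z^d$ and $n\ge1$ satisfy

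$$a\cdot\big(F^n(x)-x-m\big)\ge0\quad\text{for all }x\in\tilde A.\tag{2}$$

Then $x\mapsto F^n(x)-m$ maps $\tilde A_a$ into itself. So $z^{-m}t^n$ is an endomorphism of the finitely generated $\Lambda_a$-module $M_a$. By the Cayley–Hamilton theorem, some monic polynomial in $z^{-m}t^n$ with coefficients in $\Lambda_a$ annihilates $M_a$. It then annihilates $\Lambda M_a=M$. Hence, in $R$, the element $z^{-m}t^n$ is integral over the image of $\Lambda_a$.

**Step 3: the ring $R[1/t]$ is finite.** Suppose not. An infinite finitely generated $\mathbb F$-algebra has positive Krull dimension, so $R[1/t]$ has a quotient that is a domain of dimension one. Its fraction field $\mathbb K$ is a function field in one variable over $\mathbb F$. It is generated by the images of $z_1,\dots,z_d,t$, which are nonzero and which we denote by the same letters.

We use two standard facts about the normalized discrete valuations $v:\mathbb K^\times\to\mathbb Z$; see [S, Chapter 1].

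* For $g\in\mathbb K^\times$, only finitely many $v(g)$ are nonzero, and $\sum_v\deg(v)\,v(g)=0$. Here each $\deg(v)$ is a positive integer.
* If $v(g)=0$ for all $v$, then $g$ is algebraic over $\mathbb F$.

Fix $v$, and put $a=a(v)=(v(z_1),\dots,v(z_d))\in\mathbb Z^d$. The image of $\Lambda_a$ lies in the valuation ring of $v$, which is integrally closed. By Step 2, condition (2) therefore implies $n\,v(t)\ge a\cdot m$. We deduce that

$$v(t)\ge a(v)\cdot\rho.\tag{3}$$

If $a=0$, take $n=1$ and $m=0$. If $a\ne0$, fix $\eta>0$. For all large $n$, admissibility gives $a\cdot(F^n(x)-x)\ge n(a\cdot\rho-\eta)$ on $\tilde A$. Choose $m\in\mathbb Z^d$ with

$$n(a\cdot\rho-\eta)-|a|\le a\cdot m\le n(a\cdot\rho-\eta).$$

Then (2) holds, so $v(t)\ge a\cdot\rho-\eta-|a|/n$. Letting $n\to\infty$ and then $\eta\to0$ proves (3).

The first fact, applied to $t$ and to each $z_i$, gives

$$\sum_v\deg(v)\,\big(v(t)-a(v)\cdot\rho\big)=0.$$

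So equality holds in (3) for every $v$. As $\rho$ is totally irrational, this forces $v(t)=0$ and $a(v)=0$ for every $v$. By the second fact, all the generators of $\mathbb K$ are algebraic over $\mathbb F$. This is a contradiction.

**Step 4.** The module $M[1/t]$ is finitely generated over the finite ring $R[1/t]$, so it is finite. Since $M$ is a Noetherian $\Lambda$-module, the kernel of $M\to M[1/t]$ equals $\ker t^n$ for some $n$. Thus $t^nM\cong M/\ker t^n$ is finite. ∎

## 3. Frames

Let $\mathcal C_*$ be the cellular chain complex of the tiling of $\mathbb R^d$ by unit cubes. The group $\mathbb Z^d$ acts freely on its cells. Write $S_*(E)$ for the singular chain complex of $E\subset\mathbb R^d$.

**Definition.** For $0\le j\le d$, a *$j$-frame in $E$* is a family of linear maps $\varphi:\mathcal C_q\to S_q(E)$, $0\le q\le j$, such that:

* $\varphi\partial=\partial\varphi$;
* $\varphi$ preserves the augmentation, that is, the sum of the coefficients of a $0$-chain;
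* $\varphi$ commutes with the translations in $L=\ell\mathbb Z^d$, for some integer $\ell\ge1$.

Its *support* $|\varphi|$ is the union of the supports of the chains $\varphi(\sigma)$ over all cells $\sigma$ of dimension at most $j$. The support is closed and $L$-invariant, and $\pi(|\varphi|)$ is compact.

**Proposition 2.** *Let $A\Subset B$ be admissible and let $0\le j<d$. If there is a $j$-frame in $\tilde A$, then there is a $(j+1)$-frame in $\tilde B$.*

*Proof.* Let $\varphi$ be a $j$-frame in $\tilde A$, with lattice $L$. We use reduced homology, which matters only when $j=0$. By Proposition 1, for some $n$ the image $Q$ of $F^n_*:\tilde H_j(\tilde A)\to\tilde H_j(\tilde B)$ is finite. The group $\mathbb Z^d$ acts on $Q$. After replacing $\ell$ by a multiple, we may assume that $L$ acts trivially.

Define a linear map

$$c:\mathcal C_{j+1}\to Q,\qquad c(\sigma)=[F^n\varphi(\partial\sigma)].$$

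It is $L$-invariant and satisfies $c\partial=0$. So it is a cellular $(j+1)$-cocycle on the torus $\mathbb R^d/L$, with coefficients in the $\mathbb F$-vector space $Q$.

The covering $\mathbb R^d/2L\to\mathbb R^d/L$ induces zero on $H^1(\,\cdot\,;\mathbb F)$. The cohomology ring of a torus is generated in degree one, so the covering also induces zero on $H^{j+1}(\,\cdot\,;Q)$. Hence $c=b\partial$ for some $2L$-invariant linear map $b:\mathcal C_j\to Q$.

For one $j$-cell $\tau$ in each $2L$-orbit, choose a reduced cycle $\beta(\tau)\in S_j(\tilde B)$ representing $b(\tau)$. Extend $\beta$ linearly and $2L$-equivariantly. Since $2L$ acts trivially on $Q$, we have $[\beta(\tau)]=b(\tau)$ for every $\tau$.

Put $\psi=F^n\varphi$ in degrees below $j$, and $\psi=F^n\varphi-\beta$ in degree $j$. This is a $j$-frame in $\tilde B$ with lattice $2L$. For every $(j+1)$-cell $\sigma$,

$$[\psi(\partial\sigma)]=c(\sigma)-b(\partial\sigma)=0\quad\text{in }\tilde H_j(\tilde B).$$

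For one $\sigma$ in each $2L$-orbit, choose $\psi(\sigma)\in S_{j+1}(\tilde B)$ with boundary $\psi(\partial\sigma)$. Extending equivariantly gives a $(j+1)$-frame. ∎

**Lemma 3.** *(i) The support of a $d$-frame is $\mathbb R^d$.*

*(ii) The support of a $(d-1)$-frame meets every unbounded connected subset of $\mathbb R^d$.*

*Proof.* Let $\varphi$ be a $d$-frame with lattice $L$, and let $p:\mathbb R^d\to T=\mathbb R^d/L$ be the projection. Both $\mathcal C_*$ and $S_*(\mathbb R^d)$ are free resolutions of $\mathbb F$ over the group ring $\mathbb F[L]$. By the comparison theorem for resolutions, $\varphi:\mathcal C_*\to S_*(\mathbb R^d)$ is an equivariant chain homotopy equivalence. Passing to the quotient by $L$, it induces an isomorphism from the cellular to the singular homology of $T$.

Let $\Sigma$ be a set of representatives of the $d$-cells modulo $L$. Then

$$\zeta=\sum_{\sigma\in\Sigma}p\,\varphi(\sigma)$$

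represents the mod $2$ fundamental class of $T$. Its class in $H_d(T,T\setminus\{p(x)\})$ is therefore nonzero for every $x$. In particular the support of $\zeta$ is $T$, which proves (i).

Now let $\varphi$ be a $(d-1)$-frame with support $E$. Since $\mathbb R^d$ is acyclic, we can extend $\varphi$ to a $d$-frame in $\mathbb R^d$ with the same lattice. For a $d$-cell $\sigma$ and $x\notin E$, let $w_\sigma(x)$ be the class of $\varphi(\sigma)$ in $H_d(\mathbb R^d,\mathbb R^d\setminus\{x\})=\mathbb F$. This is the mod $2$ winding number of $\varphi(\partial\sigma)$ about $x$. It is locally constant on $\mathbb R^d\setminus E$, and it vanishes outside the compact support of $\varphi(\sigma)$.

For $x\notin E$, computing the local class of $\zeta$ at $p(x)$ by excision gives

$$1=\sum_{\sigma\in\Sigma}\sum_{m\in L}w_\sigma(x+m)=\sum_{\text{all }d\text{-cells }\sigma}w_\sigma(x).$$

So $w_\sigma(x)=1$ for some $\sigma$. The component of $x$ in $\mathbb R^d\setminus E$ then lies in the support of $\varphi(\sigma)$, and hence is bounded. ∎

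**Proposition 4.** *If $A_0\Subset A_1\Subset\dots\Subset A_d$ are admissible, then $A_d=\mathbb T^d$.*

*Proof.* Choose $x\in\tilde A_0$. Sending each vertex $m\in\mathbb Z^d$ to the point $x+m$ defines a $0$-frame in $\tilde A_0$. Apply Proposition 2 $d$ times, and then Lemma 3(i). ∎

## 4. Proofs of Theorem A and Corollary B

Near a nonwandering point, a $1$-frame can be found without any jump. The next lemma is a $d$-dimensional version of [P, Proposition 2.1].

**Lemma 5.** *Let $f$ be a non-resonant homeomorphism, and let $U$ be an open set meeting $\Omega(f)$. There are integers $\ell,N\ge1$ and a nonempty, path-connected, $\ell\mathbb Z^d$-invariant set $G\subset\mathbb R^d$ such that $\pi(G)\subset\bigcup_{|n|\le N}f^n(U)$.*

*Proof.* Let $D$ be an open ball centred at a lift of a nonwandering point, with $\pi(D)\subset U$. The group $\mathbb Z\times\mathbb Z^d$ acts on $\mathbb R^d$ by $(n,m)x=F^n(x)-m$. Let $\Gamma$ be the subgroup generated by the elements $\gamma$ with $\gamma D\cap D\ne\emptyset$. The open set $\Gamma D$ is connected.

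The point under the centre of $D$ is nonwandering and not periodic, so $\pi(D)$ has arbitrarily large return times. Thus the generators of $\Gamma$ include elements $(n_i,m_i)$ with $n_i\to+\infty$. Uniform convergence in (1) gives $m_i/n_i\to\rho$. If a nonzero integer linear form vanished on $\Gamma$, it would vanish at $(1,\rho)$, which is impossible. So $\Gamma$ has finite index, and it contains $\{0\}\times\ell\mathbb Z^d$ for some $\ell$.

Fix $x\in D$. For each standard basis vector $e_i$, join $x$ to $x+\ell e_i$ by a path in $\Gamma D$. Let $G$ be the union of all $\ell\mathbb Z^d$-translates of these $d$ paths. It is path-connected. The compact set $\pi(G)$ is covered by the open sets $f^n(U)$, $n\in\mathbb Z$, and hence by finitely many of them. ∎

**Proof of Theorem A.** Put $\delta=\varepsilon/(d+1)$. Given a nonempty set $X\subset\mathbb T^d$ and $0\le j\le d$, let $A_j$ be the set of endpoints of pseudo-orbits that start in $X$ and have at most $j$ jumps, each of size at most $j\delta$. All of these are $\varepsilon$-pseudo-orbits.

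Each $A_j$ is nonempty and forward invariant, hence admissible. Moving the last point of a pseudo-orbit shows that $A_{j+1}$ contains the open $\delta$-neighbourhood of $A_j$. Thus

$$\bigcup_{n\ge1}f^n(X)=A_0\Subset A_1\Subset\dots\Subset A_d .$$

*Part 2.* Take $X=\{x\}$. Proposition 4 gives $y\in A_d$. Invertibility has not been used.

Now let $f$ be a homeomorphism. For each $n$, the set of pairs $(x,y)$ joined by an $\varepsilon$-pseudo-orbit of length $n$ with at most $d$ jumps is open. To see this, replace the segment before the first jump by the forward orbit of a point near $x$, and the segment after the last jump by the backward orbit of a point near $y$. If there is no jump, allow one at the first step.

By compactness there is $N$ such that every pair is joined with length at most $N$. Applying this to $(f^n(x),y)$ and prepending the orbit segment from $x$ to $f^n(x)$ gives a length in $[n+1,n+N]$, for any $n\ge0$.

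*Part 1.* Take $X=U$. Applying a large power of $F$ to the set given by Lemma 5, we find a path-connected $\ell\mathbb Z^d$-invariant subset of $\tilde A_0$. In this set choose, $\ell\mathbb Z^d$-equivariantly, a point for each vertex and a connecting path for each edge of the tiling. This gives a $1$-frame in $\tilde A_0$. Applying Proposition 2 $d-2$ times gives a $(d-1)$-frame $\varphi$ in $\tilde A_{d-2}$.

Let $O_i$ be the set of endpoints of $\varepsilon$-pseudo-orbits of length $i$ that start in $U$ and have at most $d-2$ jumps. It is open, being a union of sets obtained from $U$ by repeatedly applying $f$ and taking open $\varepsilon$-neighbourhoods. By compactness, $\pi(|\varphi|)\subset O_1\cup\dots\cup O_{N_1}$ for some $N_1$.

Apply Lemma 5 to $V$, followed by a negative power of $F$. We get an unbounded connected set $G'$ and an integer $N_2$ with $\pi(G')\subset\bigcup_{i=0}^{N_2}f^{-i}(V)$.

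For every $n\ge0$, the map $F^n\varphi$ is a $(d-1)$-frame, and its support projects into $O_{n+1}\cup\dots\cup O_{n+N_1}$. By Lemma 3(ii), this support meets $G'$. So $O_i\cap V\ne\emptyset$ for some $i\in[n+1,\,n+N_1+N_2]$. ∎

**Proof of Corollary B.** Chain transitivity is contained in Theorem A(2). Suppose $\lambda\circ f\le\lambda$, and let $\omega$ be the modulus of continuity of $\lambda$. Theorem A(2) gives $\lambda(y)\le\lambda(x)+d\,\omega(\varepsilon)$ for all $x,y,\varepsilon$. So $\lambda$ is constant.

For part 2, the limit (1) holds over the compact forward invariant set $\overline W$, hence uniformly there. Let $A_0=f(\overline W)$. For $1\le j\le d$, let $A_j$ be its open $j\delta$-neighbourhood, with $\delta$ so small that $A_d\subset W$. Then $f(A_j)\subset A_0$, so these sets are admissible. Proposition 4 gives $W=\mathbb T^d$. ∎

## 5. Proof of Theorem C

### 5.1. The diffeomorphism

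For $d=2$, the following map is Avila's example, as presented in [L]. In higher dimension, we let each orbit of gaps twist only one coordinate.

Write $\rho=(\alpha,\beta_1,\dots,\beta_{d-1})$. Changing the lift adds an integer vector to $\rho$, so we may assume that $0<\beta_i<1$. Choose $\theta_1,\dots,\theta_{d-1}\in\mathbb T^1$ so that the $2(d-1)$ points $\theta_i$ and $\theta_i+\beta_i$ lie on distinct orbits of the rotation by $\alpha$.

Denjoy's construction (see [H, Chapter X]) blows up these orbits. It gives a $C^1$ circle diffeomorphism $g$ and a monotone degree-one map $h$ with $h\circ g=h+\alpha$. The nontrivial fibres of $h$ lie exactly over the chosen orbits, and we call their interiors *gaps*. The complement $C$ of the union of the gaps is a minimal Cantor set. The map $g$ has a unique invariant probability measure $\mu$, and $h_*\mu$ is Lebesgue measure.

A gap has *type $i$* if it lies over the orbit of $\theta_i$ or of $\theta_i+\beta_i$. The map $g$ preserves types.

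Removing the two gaps over $\theta_i$ and $\theta_i+\beta_i$ leaves two closed arcs. Let $u_i:\mathbb T^1\to[0,1]$ be a smooth function equal to $1$ on the arc over $[\theta_i,\theta_i+\beta_i]$ and to $0$ on the other arc. Then $\int u_i\,d\mu=\beta_i$. Put $u=(u_1,\dots,u_{d-1})$ and define

$$f_0(x,y)=(g(x),\,y+u(x)),\qquad (x,y)\in\mathbb T^1\times\mathbb T^{d-1}.$$

This is a $C^1$ diffeomorphism homotopic to the identity. By unique ergodicity of $g$, it is non-resonant with rotation vector $\rho$. The coordinate $y_j\in\mathbb T^1$ is unchanged by $f_0$ unless $x$ lies in a gap of type $j$. In particular, every $C\times\{y\}$ is a minimal set. Put

$$K=C\times\{0\},\qquad K'=C\times\{(\tfrac12,\dots,\tfrac12)\}.$$

Write $\|\cdot\|$ for the distance to $0$ in $\mathbb T^1$. For $0\le k\le d-1$, put $r_k=(k+1)/(2d)$ and

$$\nu_k(x,y)=\#\{j:\ \|y_j\|\ge r_k\text{ and }x\text{ is not in a gap of type }j\},\qquad U_k=\{\nu_k<k\}.$$

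The function $\nu_k$ is $f_0$-invariant and is a sum of indicator functions of closed sets. So $U_k$ is open and invariant. We have $U_0=\emptyset$, $K\subset U_1$ and $K'\cap U_{d-1}=\emptyset$.

The condition on $x$ in the definition of $\nu_k$ excludes at most one index. Hence, for $0\le k\le d-2$,

$$\overline{U_k}\ \subset\ \big\{(x,y):\#\{j:\|y_j\|>r_k\}\le k\big\}\ \subset\ U_{k+1},\tag{4}$$

where we used that the middle set is closed. Therefore

$$K\Subset U_1\Subset U_2\Subset\dots\Subset U_{d-1}\subset\mathbb T^d\setminus K'.\tag{5}$$

Now consider any homeomorphism with invariant open sets $U_k$ and minimal sets $K,K'$ satisfying (5). For small enough $\varepsilon$, each jump of an $\varepsilon$-pseudo-orbit advances by at most one term in the chain $K\subset U_1\subset\dots\subset U_{d-1}$. So going from $K$ to $K'$ takes at least $d$ jumps.

If $d\ge3$, going from $U=U_1$ to $V=\mathbb T^d\setminus\overline{U_{d-2}}$ takes at least $d-2$ jumps. These open sets meet the nonwandering set, since they contain $K$ and $K'$ respectively. For $d=2$, part 1 is trivial. This proves Theorem C for $C^1$ diffeomorphisms.

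### 5.2. Two lemmas

We obtain the volume-preserving example from a limit of conjugates of $f_0$, followed by the Oxtoby–Ulam theorem. This is the Anosov–Katok type strategy that Liu [L] uses in dimension two. Here the conjugacies must also preserve the chain (5).

For $0\le k\le d-2$, put $Z_k=U_{k+1}\setminus\overline{U_k}$. These sets are open and $f_0$-invariant. Their union is dense, because $U_{d-1}$ contains $I\times\mathbb T^{d-1}$ for every gap $I$ and each $\partial U_k$ is nowhere dense. A homeomorphism equal to the identity outside one $Z_k$ preserves every $U_j$.

**Lemma 6.** *Let $B\subset\mathbb T^d$ be a nonempty open set and let $Y\subset\mathbb T^{d-1}$ be finite. For some $k$ there is a path $\gamma:[0,1]\to Z_k\setminus(C\times Y)$ from $B$ to $C\times\mathbb T^{d-1}$ such that the paths $f_0^n\circ\gamma$, $n\in\mathbb Z$, are equicontinuous and have pairwise disjoint images.*

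*Proof.* Choose $k$ and $(x,y)\in B\cap Z_k$ such that $x$ lies in a gap $I$ and no $\|y_j\|$ equals $r_k$. Let $i$ be the type of $I$. Within $I\times\mathbb T^{d-1}$, membership in $Z_k$ depends neither on $x$ nor on $y_i$.

First move only the coordinate $y_i$, reaching a point $(x,y')$ with $r_k<\|y'_i\|<r_{k+1}$ and $y'\notin Y$. Then move $x$ through $I$ to an endpoint $c\in C$. This path avoids $C\times Y$, and before its endpoint it lies in $Z_k$.

We check the endpoint. Since $(x,y)\in U_{k+1}$, at most $k$ indices $j\ne i$ satisfy $\|y_j\|\ge r_{k+1}$. As $\|y_i'\|<r_{k+1}$, we get $(c,y')\in U_{k+1}$. Since $(x,y)\notin U_k$, at least $k$ indices $j\ne i$ satisfy $\|y_j\|>r_k$. As also $\|y_i'\|>r_k$, (4) gives $(c,y')\notin\overline{U_k}$. So $(c,y')\in Z_k$.

The path lies in $\overline I\times\mathbb T^{d-1}$, whose iterates are pairwise disjoint. The maps $g^n|_{\overline I}$ are equicontinuous, because the length of $g^n(I)$ tends to $0$ as $|n|\to\infty$. Finally, $u$ is integer-valued on $g^n(\overline I)$ for all but one $n$. So the second components of the maps $f_0^n|_{\overline I\times\mathbb T^{d-1}}$ form a finite family. Equicontinuity follows. ∎

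**Lemma 7.** *Let $Z$ be an $f_0$-invariant open set. Let $\gamma$ be a path in $Z$ such that the paths $f_0^n\circ\gamma$, $n\in\mathbb Z$, are equicontinuous and have pairwise disjoint images. For every $\eta>0$ there is a homeomorphism $H$, isotopic to the identity and equal to the identity outside $Z$, such that*

$$H(\gamma(0))=\gamma(1),\qquad \sup_w\operatorname{dist}\big(H^{-1}f_0H(w),f_0(w)\big)\le\eta.$$

*Proof.* Choose $0=s_0<\dots<s_m=1$ so that every iterate of each piece $\gamma([s_{i-1},s_i])$ has diameter less than $\eta$. Choose connected open neighbourhoods $W_i\subset Z$ of these pieces, and put $W=\bigcup_i W_i$. Take them so thin that, for $|n|\le m$, the sets $f_0^n(W)$ are pairwise disjoint and $\operatorname{diam}f_0^n(W_i)<\eta$.

Let $a_i$ be the time-one map of an isotopy compactly supported in $W_i$, with $a_i(\gamma(s_{i-1}))=\gamma(s_i)$. Put

$$b_n=a_m\circ\dots\circ a_{|n|+1}\quad(|n|<m),\qquad b_{\pm m}=\mathrm{id}.$$

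Define $H=f_0^nb_nf_0^{-n}$ on $f_0^n(W)$ for $|n|\le m$, and $H=\mathrm{id}$ elsewhere. Then $H$ is isotopic to the identity and $H(\gamma(0))=\gamma(1)$.

Outside $\bigcup_{-m\le n<m}f_0^n(W)$ we have $H^{-1}f_0H=f_0$. For $w\in W$ and $-m\le n<m$,

$$H^{-1}f_0H\big(f_0^n(w)\big)=f_0^{n+1}\big(b_{n+1}^{-1}b_n(w)\big).$$

The map $b_{n+1}^{-1}b_n$ equals $a_{n+1}$ if $n\ge0$, and $a_{|n|}^{-1}$ if $n<0$. So the displayed point either equals $f_0^{n+1}(w)$, or lies with it in a single set $f_0^{n+1}(W_i)$. This gives the estimate. ∎

### 5.3. The volume-preserving homeomorphism

Let $\mathcal H$ be the group of homeomorphisms of $\mathbb T^d$ homotopic to the identity, with the topology of uniform convergence. The sum of the uniform distance between two maps and the uniform distance between their inverses is a complete metric for this topology.

For $s\ge1$, let $\mathcal O_s$ be the set of elements of $\mathcal H$ having a lift $F$ such that, for some $n\ge1$,

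$$\sup_x|F^n(x)-x-n\rho|<n/s.$$

This set is open and contains every conjugate of $f_0$ in $\mathcal H$. For such a lift, all limit points of the averages in (1) lie within $1/s$ of $\rho$. Distinct lifts of a map differ by a nonzero integer vector. So for a map in $\bigcap_s\mathcal O_s$, the same lift works for all $s\ge3$. Hence every map in $\bigcap_s\mathcal O_s$ is non-resonant with rotation vector $\rho$.

Let $B_1,B_2,\dots$ be a basis of nonempty open sets of $\mathbb T^d$. We construct maps $H_s\in\mathcal H$, finite sets $Y_s\subset\mathbb T^{d-1}$, and closed balls $\mathcal B_s\subset\mathcal H$ of positive radius centred at $f_s=H_s^{-1}f_0H_s$. Start with $H_0=\mathrm{id}$, $Y_0=\{0,(\frac12,\dots,\frac12)\}$, and any such ball $\mathcal B_0$.

At step $s$, apply Lemma 6 to $H_{s-1}(B_s)$ and $Y_{s-1}$. The resulting path ends in some $C\times\{y^{(s)}\}$. Apply Lemma 7 to this path with $Z=Z_k\setminus(C\times Y_{s-1})$, obtaining $H$. Put

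$$H_s=H\circ H_{s-1},\qquad Y_s=Y_{s-1}\cup\{y^{(s)}\}.$$

Then $f_s=H_{s-1}^{-1}(H^{-1}f_0H)H_{s-1}$. Taking $\eta$ small enough in Lemma 7, we get $f_s\in\operatorname{int}\mathcal B_{s-1}$. Choose $\mathcal B_s\subset\mathcal B_{s-1}\cap\mathcal O_s$ of radius less than $2^{-s}$.

The maps $f_s$ converge in $\mathcal H$ to some $f\in\bigcap_s\mathcal O_s$. So $f$ is non-resonant with rotation vector $\rho$.

Each $f_s^{\pm1}$ preserves the closed sets $\mathbb T^d\setminus U_k$, and hence so does $f^{\pm1}$. Each $H_s$ is the identity on $K\cup K'$, so $f=f_0$ there. Thus the sets in (5) are invariant under $f$, and $K,K'$ are minimal.

The set $X_s=H_s^{-1}(C\times\{y^{(s)}\})$ is minimal for $f_s$ and meets $B_s$. At all later steps, $H$ is the identity on $C\times\{y^{(s)}\}$. So $f_{s'}=f_s$ on $X_s$ for all $s'\ge s$, and $X_s$ is minimal for $f$. Hence the minimal sets of $f$ have dense union.

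Choose an $f$-invariant probability measure $\mu_s$ on $X_s$. By minimality its support is $X_s$. The invariant probability measure $\mu_\infty=\sum_{s\ge1}2^{-s}\mu_s$ therefore has full support. It has no atoms, because $f$ has no periodic points.

The Oxtoby–Ulam theorem ([OU]; see [F] for manifolds) says that any two nonatomic Borel probability measures of full support on a closed connected manifold are related by a homeomorphism. So some homeomorphism $\Psi$ of $\mathbb T^d$ sends $\mu_\infty$ to Lebesgue measure. After composing $\Psi$ with an element of $GL(d,\mathbb Z)$, we may assume that $\Psi\in\mathcal H$.

The map $\Psi f\Psi^{-1}$ preserves volume, is non-resonant with rotation vector $\rho$, and has minimal sets with dense union. The images under $\Psi$ of the sets in (5) give the required lower bounds, as at the end of §5.1. This completes the proof of Theorem C. ∎

## References

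[B] G. M. Bergman, *The logarithmic limit-set of an algebraic variety*, Trans. Amer. Math. Soc. 157 (1971), 459–469.

[BS] R. Bieri and R. Strebel, *Valuations and finitely presented metabelian groups*, Proc. London Math. Soc. (3) 41 (1980), 439–464.

[F] A. Fathi, *Structure of the group of homeomorphisms preserving a good measure on a compact manifold*, Ann. Sci. École Norm. Sup. (4) 13 (1980), 45–93.

[H] M. R. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS 49 (1979), 5–233.

[J] T. Jäger, *Linearization of conservative toral homeomorphisms*, Invent. Math. 176 (2009), 601–616.

[K] A. Kocsard, *Periodic point free homeomorphisms and irrational rotation factors*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1908.05746.

[KT] A. Koropecki and F. A. Tal, *Strictly toral dynamics*, Invent. Math. 196 (2014), 339–381.

[L] X.-C. Liu, *Minimal sets for torus homeomorphisms with an irrational circle factor*, arXiv:2609.23972 (2026).

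[OU] J. C. Oxtoby and S. M. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. (2) 42 (1941), 874–920.

[P] R. Potrie, *Recurrence of non-resonant homeomorphisms on the torus*, Proc. Amer. Math. Soc. 140 (2012), 3973–3981; arXiv:1103.4576.

[S] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.
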